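\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ca}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\nt}[1]{\lVert #1\rVert_{\mathbb T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[The Discrete Quadratic Carleson Theorem]
{A Short Proof of the Discrete Quadratic Carleson Theorem on $\ell^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the maximal function
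\[
\Ca_\Lambda f(x):=\sup_{\lambda\in\Lambda}
\biggl|\sum_{m\neq0}f(x-m)\frac{e^{2\pi i\lambda m^2}}{m}\biggr|
\]
is bounded on $\ell^2(\Z)$ for every $\Lambda\subset[0,1]$. Krause and Lacey
proved this for sets of small arithmetic Minkowski dimension, and Krause and
Roos proved it in general. We dominate $\Ca_\Lambda$ pointwise by oscillatory
averages, and estimate these at all scales by a single $TT^*$ argument. The
theorems of Dirichlet, Plancherel, and Hardy--Littlewood are the only results
quoted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $e(t)=e^{2\pi it}$. A basic result on oscillatory singular integrals,
due to Stein \cite{S}, is that
\[
f\longmapsto\sup_{\lambda\in\RR}
\biggl|\,\textup{p.v.}\int f(x-y)\frac{e(\lambda y^2)}{y}\,dy\biggr|
\]
is bounded on $L^p(\RR)$ for $1<p<\infty$. The operator resembles Carleson's,
but the absence of a linear term makes it much easier to treat: Stein and
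Wainger \cite{SW} handled all polynomial phases without linear term by the
method of $TT^*$.

On the integers, the Diophantine properties of $\lambda$ intervene, as they do
in Bourgain's polynomial ergodic theorems \cite{B}. Pierce conjectured that
\[
\Ca_\Lambda f(x):=\sup_{\lambda\in\Lambda}
\biggl|\sum_{m\neq0}f(x-m)\frac{e(\lambda m^2)}{m}\biggr|
\]
is nevertheless bounded on $\ell^2(\Z)$ when $\Lambda=[0,1]$. The first result
in this direction, by Krause and Lacey \cite{KL}, concerns the following sets.

\begin{definition}\label{d:dim}
A set $\Lambda\subset[0,1]$ has \emph{arithmetic Minkowski dimension $d$} if,
for some $C_\Lambda$ and every $0<t<1$, it is covered by intervals of length
at most $t$ whose centers are rationals with denominator at most
$C_\Lambda t^{-d}$.
\end{definition}

\begin{theorem}[Krause--Lacey]\label{t:KL}
For some $0<d<1$, the operator $\Ca_\Lambda$ is bounded on $\ell^2(\Z)$
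whenever $\Lambda$ has arithmetic Minkowski dimension $d$.
\end{theorem}

Pierce's conjecture was later proved by Krause and Roos \cite{KR}; see also
\cite{K1}. Bounds on $\ell^p$ followed in \cite{KR2}, and Krause \cite{K2}
treated maximal truncations and all polynomial phases without linear term. Our
purpose is to give a short proof of Theorem~\ref{t:KL}. The argument needs no
hypothesis on $\Lambda$, and yields the following case of these later results.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that for all $f\in\ell^2(\Z)$,
\[
\biggl\|\sup_{\lambda\in\RR}\,\sup_{B\geq1}
\biggl|\sum_{0<|m|\leq B}f(x-m)\frac{e(\lambda m^2)}{m}\biggr|\,
\biggr\|_{\ell^2(\Z)}\leq C\|f\|_{\ell^2(\Z)}.
\]
\end{theorem}

The series defining $\Ca_\Lambda f$ converges absolutely, by Cauchy--Schwarz.
So Theorem~\ref{t:KL} follows, for every $d$ and with a constant independent
of $\Lambda$.

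The proofs in \cite{KL,KR,K2} approximate the Fourier multiplier by the circle
method, and must then control the supremum of both the approximation and the
error. In \cite{KL} this takes a Sobolev-type lemma, transference to $\RR$,
and an oscillatory extension of Bourgain's multi-frequency maximal inequality.
In \cite{KR} the last of these is replaced by the Rademacher--Menshov
inequality and the Stein--Wainger theorem, and two further maximal estimates
are needed, one for the minor arcs and one for the Gauss sums.

We make no such approximation, and use none of these results. To $\lambda$ and
a scale $N$ we attach a height, which is large when $\lambda$ is far, at
resolution $N^{-2}$, from the rationals with small denominator. Let $\M_Q$ be
the supremum of the averages with phase $\lambda m^2$, over all $\lambda$ and
all scales at which the height is at least $Q$. There are two steps.
\begin{enumerate}
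\item The norm of $\M_Q$ on $\ell^2$ is $O(Q^{-1/40})$. This is proved in
\S\ref{s:max}.
\item The scales of height about $Q$ contribute at most a constant times
$\log(2Q)\,\M_Qf+\M_Q(\Hi_Qf)$ to the singular sum. Here $\Hi_Q$ is a Fourier
multiplier, bounded by $\pi$, which does not depend on $\lambda$. The reason
is that for rational $\lambda$ a smoothly truncated singular sum of $f$ is
\emph{exactly} an oscillatory average of $\Hi_Qf$. See \S\ref{s:point} and
\S\ref{s:end}.
\end{enumerate}
It then remains to sum over dyadic $Q$. We do not address the higher degrees,
higher dimensions and exponents $p\neq2$ covered in \cite{KR,KR2,K2}.

\subsection{Acknowledgments}
Several ideas are borrowed. The height is essentially Krause's coefficient
norm \cite{K2} of the polynomial $\lambda m^2$, and the grouping of scales by
height comes from the same paper. The scheme of \S\ref{s:max}, in which the
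kernel of $TT^*$ is small off a thin set, is that of Stein and Wainger
\cite{SW}. It was applied to the discrete operator, one scale at a time, in
\cite{K1,KR}. Lemma~\ref{l:cotlar} is modeled on Cotlar's inequality for the
truncated Hilbert transform. A multi-frequency Hilbert transform like $\Hi_Q$
is used in \cite[\S3]{KL}, together with a square function and Bourgain's
inequality, and a related factorization of multipliers appears in
\cite[\S3]{KR}. Lemmas~\ref{l:count} and~\ref{l:weyl} are classical; compare
\cite[Chapter~2]{V} and \cite[\S1.1]{T}. What we believe to be new is the
direct proof of (1) for all scales at once, and the pointwise reduction (2) of
the whole theorem to it.

\section{Preliminaries}

\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C$ absolute, and
$\nt t$ for the distance from $t$ to $\Z$. The letters $q,A,B,N,Q,R$ denote
positive integers, and $I$ denotes an interval of integers. The Fourier
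transform on $\Z$ is $\widehat f(\xi)=\sum_nf(n)e(-n\xi)$, and
$M_{\textup{HL}}$ is the Hardy--Littlewood maximal operator on $\Z$, which is
bounded on $\ell^p$ for $p>1$.

We use Dirichlet's theorem in this form: for real $\lambda$ and $X\geq1$,
there is a reduced fraction $a/q$ with $q\leq X$ and $|q\lambda-a|<1/X$. We
also use the geometric series bound $|\sum_{m\in I}e(tm)|\leq\nt t^{-1}$.

\subsection{Heights}
The \emph{height of $\lambda\in\RR$ at scale $N$} is
\[
h_N(\lambda):=\min_{q\geq1}\ \max\bigl\{q,\ N^2\nt{q\lambda}\bigr\}.
\]
It is nondecreasing in $N$, and satisfies
\begin{gather}
1\leq h_N(\lambda)\leq N,\label{e:h1}\\
h_N(\lambda-\mu)\leq2h_N(\lambda)h_N(\mu),\label{e:h2}\\
h_N(a/q)=q\qquad\text{if $(a,q)=1$ and $N\geq q$.}\label{e:h3}
\end{gather}
Indeed, \eqref{e:h1} is Dirichlet's theorem with $X=N$. For \eqref{e:h2}, take
minimizers $q$ and $r$ for $\lambda$ and $\mu$, and note that
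$\nt{qr(\lambda-\mu)}\leq r\nt{q\lambda}+q\nt{r\mu}$. For \eqref{e:h3}, note
that $N^2\nt{ra/q}\geq N^2/q\geq q$ when $1\leq r<q$.

\subsection{A Counting Estimate}
A number of large height has few multiples near an integer.

\begin{lemma}\label{l:count}
For real $U\geq N$ and $L\geq1$,
\[
\#\bigl\{u\in\Z:\ |u|\leq U,\ \nt{\lambda u}\leq L/N\bigr\}
\lesssim\frac{LU}{h_N(\lambda)}.
\]
\end{lemma}

\begin{proof}
Put $h=h_N(\lambda)\leq N$. Choose a reduced fraction $a/q$ with $q\leq N^2/h$
and $|q\lambda-a|<h/N^2$. The definition of $h$ forces $q\geq h$. Since
$|\lambda-a/q|<q^{-2}$, for $0\leq v<q$ the point $\lambda(u_0+v)$ is within
$1/q$ of $\lambda u_0+av/q$, and the latter $q$ points are equally spaced
modulo $1$. So any $q$ consecutive integers include $O(1+qL/N)$ of those being
counted. The total is at most a constant times
\[
\Bigl(1+\frac Uq\Bigr)\Bigl(1+\frac{qL}N\Bigr)
\leq LU\Bigl(\frac1N+\frac1q\Bigr)\Bigl(1+\frac qN\Bigr)
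=LU\Bigl(\frac2N+\frac1q+\frac q{N^2}\Bigr)\leq\frac{4LU}h.\qedhere
\]
\end{proof}

\subsection{An Exponential Sum Estimate}
This is Weyl's inequality, in inverse form and with crude exponents.

\begin{lemma}\label{l:weyl}
There is an absolute constant $C_0\geq1$ with the following property. Suppose
that $\alpha,\beta\in\RR$, $0<\delta\leq1$, $I\subset[-N,N]$, and
\[
\Bigl|\sum_{m\in I}e(\alpha m^2+\beta m)\Bigr|\geq\delta N.
\]
Then $h_N(\alpha)\leq C_0\delta^{-4}$, and $\nt{q\beta}\leq C_0\delta^{-5}/N$
for some $q\leq C_0\delta^{-4}$.
\end{lemma}

\begin{proof}
Call the sum $S$, and put $h=h_N(\alpha)$. Expanding the square gives
\[
|S|^2\leq\sum_{|k|\leq2N}\Bigl|\sum_{m\in I\cap(I-k)}e(2\alpha km)\Bigr|
\leq\sum_{|u|\leq4N}\min\bigl\{3N,\nt{\alpha u}^{-1}\bigr\}.
\]
By Lemma~\ref{l:count}, only $O(Nh^{-1/2})$ terms on the right have
$\nt{\alpha u}\leq h^{1/2}/N$. Each of the others is at most $Nh^{-1/2}$.
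Hence $\delta^2N^2\lesssim N^2h^{-1/2}$, that is, $h\lesssim\delta^{-4}$.

Now write $\alpha=a/q+\theta$ with $q\leq h$ and $|\theta|\leq h/(qN^2)$, and
split $S$ into residue classes modulo $q$. On each class, $e(am^2/q)$ is
constant, the partial sums of $e(\beta m)$ are at most $\nt{q\beta}^{-1}$ in
modulus, and $e(\theta m^2)$ has total variation $O(h/q)$. Summation by parts
gives
\[
\delta N\leq|S|\lesssim q\,(1+h/q)\,\nt{q\beta}^{-1}
\lesssim\delta^{-4}\nt{q\beta}^{-1}.\qedhere
\]
\end{proof}

\section{A Maximal Inequality for Oscillatory Averages}\label{s:max}

Define
\[
\M_Qf(x):=\sup\ \frac1N\Bigl|\sum_{m\in I}e(\lambda m^2)f(x-m)\Bigr|,
\]
where the supremum is over all triples $(\lambda,N,I)$ with
$h_N(\lambda)\geq Q$ and $I\subset[-N,N]$.

\begin{theorem}\label{t:key}
For all $Q\geq1$ and $f\in\ell^2(\Z)$, we have
$\|\M_Qf\|_2\lesssim Q^{-1/40}\|f\|_2$.
\end{theorem}

\subsection{Linearization}
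Put $\delta=Q^{-1/20}$. Let $X\subset\Z$ be finite, choose a triple
$(\lambda_x,N_x,I_x)$ as above for each $x\in X$, and define
$T:\ell^2(\Z)\to\ell^2(X)$ by
\[
Tf(x):=\frac1{N_x}\sum_{m\in I_x}e(\lambda_xm^2)f(x-m).
\]
It suffices to show that $\|T\|^2\lesssim\delta$, uniformly in these choices.
The kernel of $TT^*$ is
\[
K(x,y)=\frac1{N_xN_y}\sum_{z\in(x-I_x)\cap(y-I_y)}
e\bigl(\lambda_x(x-z)^2-\lambda_y(y-z)^2\bigr),\qquad x,y\in X.
\]
Substituting $m=y-z$, we obtain
\begin{equation}\label{e:K}
|K(x,y)|=\frac1{N_xN_y}\Bigl|\sum_{m\in I_y\cap(I_x-x+y)}
e\bigl((\lambda_x-\lambda_y)m^2+2\lambda_x(x-y)m\bigr)\Bigr|.
\end{equation}
The sum runs over a subinterval of $[-N_y,N_y]$, so $|K(x,y)|\leq3/N_x$. If
$N_y\leq N_x$, then $K(x,y)=0$ unless $|x-y|\leq2N_x$.

\subsection{The Exceptional Set}
The linear coefficient in \eqref{e:K} does not involve $\lambda_y$. This is
why the kernel is seldom large.

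\begin{lemma}\label{l:E}
For each $x\in X$, the set
\[
E:=\{y\in X:\ N_y\leq N_x,\ |K(x,y)|\geq\delta/N_x\}
\]
has $O(\delta^3N_x)$ elements.
\end{lemma}

\begin{proof}
Assume that $E$ is not empty. For each $y\in E$, Lemma~\ref{l:weyl} applies at
scale $N_y$ to the sum in \eqref{e:K}. Its first conclusion, together with
\eqref{e:h2}, gives
\[
Q\leq h_{N_y}(\lambda_y)
\leq2h_{N_y}(\lambda_x)\,h_{N_y}(\lambda_x-\lambda_y)
\lesssim\delta^{-4}h_{N_y}(\lambda_x).
\]
In particular, $h_N(\lambda_x)\gtrsim\delta^4Q$ at the smallest scale that
occurs, $N:=\min_{y\in E}N_y$.

By the second conclusion, for each $y\in E$ there is a
$q\leq C_0\delta^{-4}$ such that the integer $u=2q(x-y)$ satisfies
\[
|u|\leq4qN_x,\qquad
\nt{\lambda_xu}\leq C_0\delta^{-5}/N_y\leq C_0\delta^{-5}/N.
\]
The pair $(q,u)$ determines $y$. Counting the possible $u$ by
Lemma~\ref{l:count}, at the single scale $N\leq N_x$, we find
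\[
\#E\lesssim\sum_{q\leq C_0\delta^{-4}}\frac{\delta^{-5}qN_x}{\delta^4Q}
\lesssim\frac{\delta^{-17}N_x}{Q}=\delta^3N_x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
By Lemma~\ref{l:E} and the size and support of $K$,
\[
\sum_{y:\,N_y\leq N_x}|K(x,y)|^3
\leq5N_x\Bigl(\frac{\delta}{N_x}\Bigr)^3+\#E\,\Bigl(\frac3{N_x}\Bigr)^3
\lesssim\delta^3N_x^{-2}.
\]
Let $g\in\ell^2(X)$. We use the symmetry of $|K|$, and then H\"older's
inequality on the range $|y-x|\leq2N_x$, to get
\begin{align*}
\|T^*g\|_2^2
&\leq2\sum_x|g(x)|\sum_{y:\,N_y\leq N_x}|K(x,y)|\,|g(y)|\\
&\lesssim\delta\sum_x|g(x)|\,\bigl(M_{\textup{HL}}(|g|^{3/2})(x)\bigr)^{2/3}
\lesssim\delta\|g\|_2^2.
\end{align*}
The last step is Cauchy--Schwarz and the boundedness of $M_{\textup{HL}}$ on
$\ell^{4/3}$.
\end{proof}

\section{Some Pointwise Estimates}\label{s:point}

From now on $f\in\ell^2(\Z)$. For a weight $w\in\ell^2(\Z)$, write
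\begin{gather*}
S_\lambda[w]f(x):=\sum_{m\in\Z}w(m)e(\lambda m^2)f(x-m),\\
V_N(w):=\sum_{k\in\Z}(N+|k|)\,|w(k+1)-w(k)|.
\end{gather*}
The truncations of the Hilbert kernel are denoted by
\[
\kappa_{A,B}(m):=\frac{\mathbf 1_{A\leq|m|\leq B}}m,\qquad
\kappa_{A,\infty}(m):=\frac{\mathbf 1_{|m|\geq A}}m.
\]
All of our pointwise bounds come from one summation by parts.

\begin{lemma}\label{l:abel}
If $h_N(\lambda)\geq Q$ and $V_N(w)<\infty$, then
$|S_\lambda[w]f|\leq V_N(w)\,\M_Qf$.
\end{lemma}

\begin{proof}
With $\Delta_k=w(k+1)-w(k)$, we have
\[
w=\sum_{k<0}\Delta_k\mathbf 1_{(k,0)}-\sum_{k\geq0}\Delta_k\mathbf 1_{[0,k]},
\]
and the series converge in $\ell^1$. The $k$th interval is admissible in the
definition of $\M_Q$ at scale $N+|k|$, because
$h_{N+|k|}(\lambda)\geq h_N(\lambda)\geq Q$. So the $k$th term contributes at
most $|\Delta_k|(N+|k|)\M_Qf$.
\end{proof}

We turn to rational $\lambda$. Distinct rationals $\beta$ with denominator at
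most $2Q$ are at least $1/(4Q^2)$ apart, so the intervals
$|\xi-\beta|<1/(8Q^2)$ are disjoint. Let $\Hi_Q$ be the operator on
$\ell^2(\Z)$ whose $1$-periodic Fourier multiplier equals
$-\pi i\sgn(\xi-\beta)$ on each of these intervals, and vanishes elsewhere. By
Plancherel's theorem,
\begin{equation}\label{e:H}
\|\Hi_Qf\|_2\leq\pi\|f\|_2.
\end{equation}

\begin{lemma}\label{l:cotlar}
If $(a,q)=1$, $Q\leq q\leq2Q$ and $R\geq8Q^2$, then
\[
|S_{a/q}[\kappa_{R,\infty}]f|\lesssim\M_Qf+\M_Q(\Hi_Qf).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ with
$\mathbf 1_{[-1/2,1/2]}\leq\chi\leq\mathbf 1_{(-1,1)}$, and define functions
on $\RR$ by
\begin{gather*}
\varphi(t):=\int\chi(\xi)e(t\xi)\,d\xi,\qquad
\psi(t):=-\pi i\int\sgn(\xi)\chi(\xi)e(t\xi)\,d\xi,\\
\rho(t):=t^{-1}\mathbf 1_{|t|\geq1}-\psi(t).
\end{gather*}
With the notation $W_R(m):=R^{-1}W(m/R)$, we have
$\kappa_{R,\infty}=\rho_R+\psi_R$.

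Let $\beta=b/q$, with $b\in\Z$. On the period $|\xi-\beta|\leq1/2$, the
Fourier transforms of the sequences $\varphi_R(m)e(\beta m)$ and
$\psi_R(m)e(\beta m)$ are, respectively,
\[
\chi(R(\xi-\beta))\qquad\text{and}\qquad
-\pi i\sgn(\xi-\beta)\,\chi(R(\xi-\beta)).
\]
Since $R\geq8Q^2$, the second is the product of the first with the multiplier
of $\Hi_Q$. The $q$-periodic sequence $e(am^2/q)$ is a linear combination of
the sequences $e(bm/q)$. Therefore
$S_{a/q}[\psi_R]f=S_{a/q}[\varphi_R](\Hi_Qf)$, and so
\begin{equation}\label{e:identity}
S_{a/q}[\kappa_{R,\infty}]f=S_{a/q}[\rho_R]f+S_{a/q}[\varphi_R](\Hi_Qf).
\end{equation}

By \eqref{e:h3}, $h_R(a/q)=q\geq Q$. In view of Lemma~\ref{l:abel}, it remains
to check that $V_R(\rho_R)$ and $V_R(\varphi_R)$ are $O(1)$. Grouping the $k$
with $jR\leq k<(j+1)R$ shows that
\[
V_R(W_R)\leq\sum_{j\in\Z}(2+|j|)\Var(W;[j,j+1]),
\]
where $\Var$ denotes total variation. The right side does not depend on $R$.
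It is finite for the Schwartz function $\varphi$. As for $\rho$, an
integration by parts gives
\[
t\psi(t)-1=\frac12\int\sgn(\xi)\chi'(\xi)e(t\xi)\,d\xi,
\]
which is a Schwartz function since $\chi'$ vanishes near $0$. Thus $\rho$ is
smooth apart from jumps at $\pm1$, and $\rho'$ decays rapidly, so the sum is
finite for $\rho$ as well.
\end{proof}

\section{Completing the Proof of Theorem~\ref{t:main}}\label{s:end}

If the height of $\lambda$ stays comparable to $Q$ over a long range of
scales, then $\lambda$ is very close to a rational with denominator comparable
to $Q$. This gives our last lemma.

\begin{lemma}\label{l:block}
If $A\leq B$ and $Q\leq h_A(\lambda)\leq h_B(\lambda)<2Q$, then
\[
|S_\lambda[\kappa_{A,B}]f|\lesssim\log(2Q)\,\M_Qf+\M_Q(\Hi_Qf).
\]
\end{lemma}

\begin{proof}
Put $R=8QA$. By \eqref{e:h1} we have $A\geq Q$, so $R\geq8Q^2$. The terms with
$|m|<R$ have weight $\kappa_{A,B'}$, where $B'=\min\{B,R-1\}$, and
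\[
V_A(\kappa_{A,B'})\lesssim1+\sum_{A\leq k<R}\frac1k\lesssim\log(2Q).
\]
By Lemma~\ref{l:abel} they contribute $O(\log(2Q)\M_Qf)$. So we may assume that
$B\geq R$, and it remains to bound $S_\lambda[\kappa_{R,B}]f$.

Since $h_B(\lambda)<2Q$, there is a fraction $a/q$ with $q<2Q$ and
$|q\lambda-a|<2Q/B^2$. Cancelling a common factor preserves both inequalities,
so we take $(a,q)=1$. As $B\geq8A$, we have
$A^2\nt{q\lambda}<Q\leq h_A(\lambda)$, which forces $q\geq Q$. Hence
$\theta:=\lambda-a/q$ satisfies $|\theta|<2/B^2$. Put
$w(m)=\kappa_{R,B}(m)(e(\theta m^2)-1)$, so that
\[
S_\lambda[\kappa_{R,B}]f
=S_{a/q}[\kappa_{R,\infty}]f-S_{a/q}[\kappa_{B+1,\infty}]f+S_{a/q}[w]f.
\]
Lemma~\ref{l:cotlar} bounds the first two terms. For $|t|\leq B$, the function
$(e(\theta t^2)-1)/t$ is $O(B^{-1})$ and its derivative is $O(B^{-2})$, so
$V_B(w)\lesssim1$. Also $h_B(a/q)=q\geq Q$, by \eqref{e:h3}. By
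Lemma~\ref{l:abel}, the third term is $O(\M_Qf)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\lambda$ and $B$. Since $h_m(\lambda)$ is at least $1$ and nondecreasing
in $m$, the sets
\[
\{1\leq m\leq B:\ 2^s\leq h_m(\lambda)<2^{s+1}\},\qquad s=0,1,2,\dots,
\]
are intervals which partition $\{1,\dots,B\}$. Apply Lemma~\ref{l:block}, with
$Q=2^s$, to each nonempty one. This gives
\[
|S_\lambda[\kappa_{1,B}]f|\lesssim
\sum_{s\geq0}\bigl((s+1)\M_{2^s}f+\M_{2^s}(\Hi_{2^s}f)\bigr).
\]
The right side depends on neither $\lambda$ nor $B$. By Theorem~\ref{t:key}
and \eqref{e:H}, its $\ell^2$ norm is at most a constant times
\[
\sum_{s\geq0}(s+1)2^{-s/40}\|f\|_2\lesssim\|f\|_2.\qedhere
\]
\end{proof}

\begin{remark}
There is a further reason to prove Theorem~\ref{t:KL} without using its
hypothesis. Read literally, with a covering at \emph{every} $t$,
Definition~\ref{d:dim} admits only finite sets when $d<1/2$. Indeed, the
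rationals that it supplies for a given $\lambda\in\Lambda$ at $t$ and at $t/2$
differ by at most $t$, while the product of their denominators is at most
$2C_\Lambda^2t^{-2d}$. They therefore coincide for all
$t\leq t_0(C_\Lambda,d)$, and $\lambda$ is a rational with denominator at most
$C_\Lambda t_0^{-d}$. The Cantor sets that motivate \cite{KL} satisfy the
covering condition only along a sequence of scales. Theorem~\ref{t:main}
applies to them, and under any other reading of the definition.
\end{remark}

\end{document}
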